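\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QP}{\mathit{QP}}
\newcommand{\Dehn}{\mathit{Dehn}^{+}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{A short proof of the Ito--Kawamuro criterion for quasi-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito and Kawamuro proved that a braid is quasi-positive if its lift to a cyclic
branched cover of the disk is the product of the deck translates of a suitable
positive mapping class. We give a short proof, using one canonical reduction
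system and one greatest common divisor. The proof also shows that the braid is
conjugate to a positive braid whenever the translates overlap.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon S\to D$ be the $k$-fold cyclic covering of a disk branched at $n$
points, where $n,k\geq 2$, and let $\Psi\colon B_n\to\Mod(S)$ send a braid to its
lift. The theorem discussed in this note grew out of a question of Etnyre and
Van Horn-Morris.

\begin{question}[{\cite[Question 7.9]{EV}}]\label{q}
Suppose that $\Psi(b)$ is a product of positive Dehn twists. Must $b$ be
quasi-positive?
\end{question}

Three monoids are involved. The monoid $P(n)$ of \emph{positive} braids is
generated by the standard half twists $\sigma_1,\dots,\sigma_{n-1}$. The monoid
$\QP(n)$ of \emph{quasi-positive} braids is generated by all their conjugates.
For a compact oriented surface $F$, the monoid $\Dehn(F)\subset\Mod(F)$ is
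generated by the right-handed Dehn twists $T_C$. The converse of
Question~\ref{q}, namely $\Psi(\QP(n))\subset\Dehn(S)$, follows from
\cite[Lemma 3.1]{HKP}.

\subsection{Motivation}

Ito and Kawamuro \cite{IK} showed that the answer is yes when $k=2$ and $n\leq4$.
Their main theorem gives the same answer for all $n$ and $k$, provided that the
factorization has a cyclic symmetry. Some hypothesis is necessary: Liu and Shi
\cite{LS} have recently found $7$-braids of negative exponent sum whose lifts lie
in $\Dehn(S)$ for $k=2,3$.

The proof in \cite{IK}, which is the only earlier proof known to us, has two
substantial parts. One describes a power of $\Psi(b)$ on each of $k$ overlapping
subsurfaces, using centralizers of pseudo-Anosov maps, and then reconciles these
descriptions along the overlaps. The other is a study of roots of reducible
braids, based on regular forms, tubular and interior braids, and the
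classification of periodic braids.

Both parts can be avoided. In place of the first, we cut $S$ along the canonical
reduction system of $\Psi(b)$ itself, and never have to examine an overlap. In
place of the second, we conjugate $b$ by the greatest common divisor of
$1,b,\dots,b^{d-1}$ for a suitable $d$.

\subsection{Main results}

Let $\iota$ be a generator of the deck group. As in \cite{IK}, give $S$ an
$\iota$-invariant hyperbolic metric, which we take to have geodesic boundary.
(This excludes only $n=k=2$, where $\Psi$ takes $\sigma_1$ to the core twist of
an annulus and Question~\ref{q} is trivial.) Consider a connected subsurface
$S'\subset S$ and a class $f\in\Dehn(S')$ of one of two types:
\begin{itemize}
\item[(a)] $S'$ is an annular neighborhood of a simple closed geodesic, and $f$
is a non-negative power of the twist about it;
\item[(b)] $S'$ is hyperbolic with geodesic boundary, and $f$ is pseudo-Anosov.
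\end{itemize}
Extend $f$ to $S$ by the identity, and put
\[
S'_i=\iota^{i-1}(S'),\qquad f_i=\iota^{i-1}f\iota^{1-i}\in\Mod(S)
\qquad(i=1,\dots,k).
\]

\medskip\noindent
{\bf Theorem~\ref{thm:main}.} {\em
Let $(S',f)$ be of type {\rm(a)} or {\rm(b)}, with no two of $S'_1,\dots,S'_k$
isotopic. If $\Psi(b)=f_1f_2\cdots f_k$, then $b\in\QP(n)$. Moreover, $b$ is
conjugate to a positive braid, except possibly when the type is {\rm(b)} and the
$S'_i$ have pairwise disjoint interiors.}
\medskip

The first assertion is the main theorem \cite[Theorem 5.4]{IK}. The second comes
out of our proof at no extra cost. Along the way we prove
Theorem~\ref{thm:twist}, which contains the companion result
\cite[Theorem 5.1]{IK}.

No result of \cite{IK} is assumed, but three ideas are taken from that paper: the
observation that $\Psi(b)$ commutes with $f$, the computation for disjoint
subsurfaces, and the plan of using the right-veering property to show that a
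power of $b$ is a positive multitwist. Apart from elementary facts about curves
and twists, we quote four standard results. Three of them are also used in
\cite{IK}: the injectivity of $\Psi$, the Nielsen--Thurston decomposition, and
the fact that positive twists are right-veering. The fourth is the existence of
greatest common divisors in $B_n$.

\subsection{Organization of the paper}

Section~\ref{sec:background} fixes notation and recalls the background on
surfaces. Section~\ref{sec:roots} deals with roots of braids. The two theorems
are proved in Section~\ref{sec:proof}.

\section{Birman--Hilden and Nielsen--Thurston theory}\label{sec:background}

Mapping classes fix the boundary pointwise. A \emph{multitwist} is a product
$\prod T_C^{m(C)}$ over finitely many disjoint simple closed curves. It is
\emph{positive} if all $m(C)\geq0$. The twist about a boundary component means
the twist about a parallel curve.

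Let $P\subset D$ be the set of $n$ branch points. The covering $\pi$ is defined
by sending every positive meridian of $P$ to $1\in\Z/k\Z$. Thus the deck group
fixes $\pi^{-1}(P)$ pointwise and acts freely elsewhere. A homeomorphism
representing $b\in B_n=\Mod(D,P)$ has a unique lift fixing $\partial S$
pointwise. This lift commutes with $\iota$, and $\Psi(b)$ is its class.

\begin{theorem}[Birman--Hilden \cite{BH}; see also \cite{MW}]\label{thm:BH}
The homomorphism $\Psi$ has trivial kernel.
\end{theorem}

Let $a\subset D\setminus P$ be a simple closed curve. The components of
$\pi^{-1}(a)$ form one $\iota$-orbit, so they cover $a$ with a common degree $q$.
Lifting an annular neighborhood of $a$ gives
\begin{equation}\label{eq:lift}
\Psi(T_a^{\,q})=\prod_{C\subset\pi^{-1}(a)}T_C .
\end{equation}

From now on a \emph{geodesic} is a simple closed geodesic of $S$, possibly a
boundary component. Two geodesics \emph{cross} if they are distinct and
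intersect. The group $\Mod(S)$ acts on geodesics through their isotopy classes,
and this action preserves crossing. A geodesic is \emph{$g$-periodic} if its
orbit under $g\in\Mod(S)$ is finite.

\begin{definition}
Let $R(g)$ be the union of those $g$-periodic geodesics that cross no
$g$-periodic geodesic. The components of $S\setminus R(g)$ are the \emph{pieces}
of $g$.
\end{definition}

The geodesics in $R(g)$ are disjoint, hence finite in number. They are the
boundary components of $S$ together with the canonical reduction system of $g$
in the sense of \cite{BLM}. Cutting along $R(g)$ exhibits each piece $X$ as the
interior of a compact hyperbolic surface $\widehat X$ with geodesic boundary. For
$h\in\Mod(S)$, and also for $h=\iota$, the definition shows at once that
\begin{equation}\label{eq:natural}
hgh^{-1}=g\quad\Longrightarrow\quad h\text{ permutes the components of }R(g).
\end{equation}

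\begin{theorem}[Thurston; {\cite[Theorem C]{BLM}, \cite[Corollary 13.3]{FM}}]
\label{thm:NT}
Suppose that $g$ is represented by a homeomorphism equal to the identity near
$R(g)$, and let $g_X\in\Mod(\widehat X)$ be the class of its restriction to a
piece $X$. Then either $g_X$ is pseudo-Anosov, or $g_X^d$ is a multitwist about
components of $\partial\widehat X$ for some $d\geq1$.
\end{theorem}

Here, as in type (b), pseudo-Anosov means freely isotopic to a pseudo-Anosov
homeomorphism. We use only one property of such a class: no positive power of it
fixes the isotopy class of an essential non-peripheral curve, or of an essential
arc whose ends may slide along the boundary.

\section{Roots of positive braids}\label{sec:roots}

For $x,y\in B_n$ write $x\preceq y$ if $x^{-1}y\in P(n)$. This is a partial order
invariant under left multiplication. By Garside's theory \cite{Ga} (see
\cite[Section 2]{Lee}), any two braids $x,y$ have a greatest lower bound
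$x\wedge y$, called their greatest common divisor. Left invariance gives
$z(x\wedge y)=zx\wedge zy$.

The following lemma is a special case of a result of Lee
\cite[Corollary 6.2]{Lee}. We prove it by adapting the lattice argument for the
torsion-freeness of $B_n$ (see \cite{De,GM}).

\begin{lemma}\label{lem:root}
If $b^d$ is conjugate to a positive braid for some $d\geq1$, then so is $b$.
\end{lemma}

\begin{proof}
After conjugating $b$ we have $1\preceq b^d$. Let
$c=1\wedge b\wedge\dots\wedge b^{d-1}$. Then $c\preceq1\preceq b^d$, so
\[
c\preceq b\wedge b^2\wedge\dots\wedge b^d=bc .
\]
This says that $c^{-1}bc\in P(n)$.
\end{proof}

\begin{corollary}\label{cor:root}
If $b^d$ is a positive multitwist of $D\setminus P$ for some $d\geq1$, then $b$
is conjugate to a positive braid.
\end{corollary}

\begin{proof}
Place $P$ on a diameter. By the change of coordinates principle
\cite[Section 1.3]{FM}, some braid carries the disjoint twisting curves to round
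circles, each enclosing consecutive points of $P$. The twist about the circle
enclosing the $r$th through the $s$th points is
$(\sigma_r\cdots\sigma_{s-1})^{s-r+1}$. Hence $b^d$ is conjugate to a positive
braid, and Lemma~\ref{lem:root} applies.
\end{proof}

\section{Criteria for quasi-positivity}\label{sec:proof}

We begin with multitwists. Taking $M$ to be a single $\iota$-orbit in the next
statement recovers \cite[Theorem 5.1]{IK}.

\begin{theorem}\label{thm:twist}
Let $M$ be an $\iota$-invariant union of disjoint geodesics. Suppose that
$\Psi(b^d)=\prod_{C\subset M}T_C^{m(C)}$, where $d\geq1$ and all $m(C)\geq0$.
Then $b$ is conjugate to a positive braid. In particular, $b\in\QP(n)$.
\end{theorem}

\begin{proof}
Conjugate the equation by $1,\iota,\dots,\iota^{k-1}$ and multiply the results.
This replaces $d$ by $kd$ and makes the exponents constant on $\iota$-orbits.

To avoid the ramification points, let $M'$ be the set of points at distance
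exactly $\varepsilon$ from $M$, for a small $\varepsilon>0$. It is an
$\iota$-invariant union of disjoint simple closed curves missing $\pi^{-1}(P)$,
with one or two curves parallel to each $C\subset M$. Sharing the exponent
$2m(C)$ equally among these curves, we write $\Psi(b^{2d})$ as a positive
multitwist about $M'$, again with exponents constant on $\iota$-orbits. These
orbits are the preimages of disjoint simple closed curves in $D\setminus P$. By
\eqref{eq:lift} and Theorem~\ref{thm:BH}, $b^{2d}$ is a positive multitwist. Now
apply Corollary~\ref{cor:root}.
\end{proof}

For the general case we need two familiar observations.

\begin{lemma}\label{lem:sign}
Let $F$ be a compact connected oriented surface with $\chi(F)<0$. If
$g=\prod_{C\subset\partial F}T_C^{m(C)}$ lies in $\Dehn(F)$, then all
$m(C)\geq0$.
\end{lemma}

\begin{proof}
Elements of $\Dehn(F)$ are right-veering \cite[Lemma 2.5]{HKM}: they move no
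properly embedded arc strictly to the left at its initial point. As $\chi(F)<0$,
there is an essential arc $\alpha$ with both ends on $C$. If $m(C)<0$, then
$g(\alpha)=T_C^{m(C)}(\alpha)$ lies strictly to the left of $\alpha$.
\end{proof}

Let $U$ be the core geodesic of $S'$ in type (a), and let
$U=S'\setminus\partial S'$ in type (b). The frontier of $U$ in $S$ is a union of
geodesics: it is $U$ in type (a) and $\partial S'$ in type (b).

\begin{lemma}\label{lem:U}
Assume $f\neq1$. A geodesic $\gamma\neq U$ that meets $U$ is not $f$-periodic.
Consequently the frontier of $U$ lies in $R(f)$.
\end{lemma}

\begin{proof}
In type (a) the first claim follows from the formula
$i(T_U^m(\gamma),\gamma)=|m|\,i(U,\gamma)^2$ for geometric intersection numbers
\cite[Proposition 3.2]{FM}. In type (b), $\gamma\cap S'$ is a non-peripheral
curve of $S'$ or a finite non-empty union of essential arcs. Since $\gamma$ is
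in minimal position with $\partial S'$, the isotopy class of $\gamma$ determines
the isotopy classes in $S'$ of this curve or these arcs. If $\gamma$ were
$f$-periodic, a positive power of the pseudo-Anosov class $f$ would fix them,
which is impossible.

Finally, each component of the frontier is fixed by $f$, and the first claim
applies to every geodesic that crosses it.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(S',f)$ be of type {\rm(a)} or {\rm(b)}, with no two of $S'_1,\dots,S'_k$
isotopic. If $\Psi(b)=f_1f_2\cdots f_k$, then $b\in\QP(n)$. Moreover, $b$ is
conjugate to a positive braid, except possibly when the type is {\rm(b)} and the
$S'_i$ have pairwise disjoint interiors.
\end{theorem}

\begin{proof}
If $f=1$ then $b=1$, so assume $f\neq1$. Write $f=T_{C_1}\cdots T_{C_l}$ with
simple closed curves $C_j\subset U$. Put $\phi=\Psi(b)$, $R=R(\phi)$ and
$U_i=\iota^{i-1}(U)$. Since $\phi$ commutes with $\iota$,
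\[
\phi=\iota\phi\iota^{-1}=f_2\cdots f_kf_1=f^{-1}\phi f ,
\]
so $\phi$ commutes with $f$ as well. Three applications of \eqref{eq:natural}
give:
\begin{enumerate}
\item[(i)] $\iota(R)=R$;
\item[(ii)] the components of $R$ are $f$-periodic;
\item[(iii)] the components of $R(f)$ are $\phi$-periodic.
\end{enumerate}
By (ii) and Lemma~\ref{lem:U}, the connected set $U$ is either a component of
$R$ or contained in a piece of $\phi$. So one of the following cases occurs.

\medskip\noindent
{\bf Case 1:} $U$ is a component of $R$, or $U$ is a whole piece.

By (i) the same holds for every $U_i$. The $U_i$ are distinct because the $S'_i$
are non-isotopic, and therefore they are disjoint. Hence $\pi$ embeds $U$ in
$D\setminus P$. Twists about curves in different $U_i$ commute, so
\eqref{eq:lift} with $q=1$ gives
\[
\phi=\prod_{j=1}^{l}\bigl(T_{C_j}T_{\iota(C_j)}\cdots T_{\iota^{k-1}(C_j)}\bigr)
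=\Psi\bigl(T_{\pi(C_1)}\cdots T_{\pi(C_l)}\bigr).
\]
By Theorem~\ref{thm:BH}, $b=T_{\pi(C_1)}\cdots T_{\pi(C_l)}$. Each factor is
conjugate to a positive braid by Corollary~\ref{cor:root}, so $b\in\QP(n)$. In
type (a) that corollary applies to $b=T_{\pi(U)}^{\,l}$ itself. In type (b) we are
in the exceptional situation of the statement.

\medskip\noindent
{\bf Case 2:} $U$ is a proper subset of a piece $X_1$.

Since $X_1$ is connected, it meets some component $\gamma$ of the frontier of
$U$. By Lemma~\ref{lem:U} and (iii), $\gamma$ is $\phi$-periodic. It therefore
crosses no component of $R$, and so $\gamma\subset X_1$. Applying powers of
$\iota$, we see that each $U_i$ lies in a piece that contains a $\phi$-periodic
geodesic.

Represent $\phi=f_1\cdots f_k$ by the product of the twists about the curves
$\iota^{i-1}(C_j)\subset U_i$, each supported in a thin annulus. This
homeomorphism is the identity near $R$, and its restriction $\phi_X$ to any piece
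$X$ belongs to $\Dehn(\widehat X)$. No $\phi_X$ is pseudo-Anosov. Indeed, if $X$
contains some $U_i$, then it contains a $\phi$-periodic geodesic, which is
non-peripheral in $\widehat X$; and otherwise $\phi_X=1$.

By Theorem~\ref{thm:NT} there is a $d\geq1$ such that every $\phi_X^d$ is a
multitwist about $\partial\widehat X$. These multitwists are positive by
Lemma~\ref{lem:sign}. Hence $\Psi(b^d)=\phi^d$ is a positive multitwist about
$R$. By (i) and Theorem~\ref{thm:twist}, $b$ is conjugate to a positive braid.
\end{proof}

The passage to a power in Case 2 cannot be omitted, as the following example
shows.

\begin{example}
For $(n,k)=(2,3)$ the surface $S$ is a one-holed torus, and $\delta=\Psi(\sigma_1)$
is the product $xy$ of the twists about two curves meeting once
\cite[Lemma 3.1]{HKP}. Put $z=xyx^{-1}$. The braid relation gives
$\delta=xy=yz=zx$, so conjugation by $\delta$ acts by
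$x\mapsto y\mapsto z\mapsto x$. The class $\delta^4=\Psi(T_{\partial D}^2)$ is
freely isotopic to a generator $\iota$ of the deck group, which therefore
permutes $x,y,z$ in the same way. For $f=x^2$ we obtain
\[
f_1f_2f_3=x^2y^2z^2=x\delta^2z=xy\delta^2=\Psi(\sigma_1^3).
\]
This class acts as $-1$ on $H_1(S)$, so it is not a multitwist. Its square is
$T_{\partial S}$ by the chain relation \cite[Proposition 4.12]{FM}. Here
$R=\partial S$, and Case 2 holds with $d=2$.
\end{example}

\end{document}
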